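# Breaking the Factor-4 Barrier for the Capacitated Location Routing Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Capacitated Location Routing Problem asks which depots to open and how to serve all customers from them with vehicles of bounded capacity, so that the sum of the opening cost and the routing cost is minimized. The best approximation ratios known are 4.169 for unsplittable demands and 4.091 for splittable demands. They are due to Zhao, Xiao and Wang, who asked whether a ratio below 4 is possible. We answer this question with a randomized 3.72-approximation algorithm for the unsplittable case and a randomized 3.41-approximation algorithm for the splittable case. When depots have no opening costs, the ratios become 3.52 and 3.21. This also improves the best-known ratios of 3.792 and 10/3 for multidepot capacitated vehicle routing.

## 1. Introduction

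A distribution network requires two decisions: where to place the depots, and how to route the vehicles that leave them. Each decision affects the cost of the other, and location routing treats them together.

In Capacitated Location Routing (CLR), customers with demands and candidate depots with opening costs lie in a metric space. A solution opens some depots and serves the customers by tours. Every tour returns to the opened depot at which it started and delivers at most $k$ units. In *unsplittable* CLR each customer is served by one tour, while in *splittable* CLR several tours may share a customer.

Without opening costs, CLR is the Multidepot Capacitated Vehicle Routing Problem (MCVRP), whose single-depot case is the Capacitated Vehicle Routing Problem (CVRP). CLR also contains metric TSP and Uncapacitated Facility Location (UFL).

### 1.1. Related Work

We review approximation results for general metrics.

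**Vehicle Routing.** Tour partitioning goes back to Haimovich and Rinnooy Kan [1], and its guarantee for CVRP was improved by Blauth *et al.* [2]. Using matroid parity, Zhao and Xiao [3] recently obtained a ratio of 2 for splittable CVRP. Wang [4] then obtained a ratio of 5/2 for unsplittable CVRP. For MCVRP, the ratio of 4 [5, 6] was first lowered by a small constant in [7]. Friggstad and Mömke [8] reached 3.9365 for unit demands by LP rounding. The current best ratios are 10/3 for splittable MCVRP and 3.792 for unsplittable MCVRP [3].

**UFL.** The techniques relevant here are clustering with a random filtering threshold [9], greedy augmentation [10], and bifactor LP rounding [11]. The hardness threshold of about 1.463 [10] has recently been attained (see [12]).

**CLR.** Harks *et al.* [6] obtained a ratio of 4.38 by combining a UFL solution with a spanning forest. Zhao, Xiao and Wang [13] improved the ratio to 4.169, and to 4.091 in the splittable case. To our knowledge these remain the best ratios (see the review in [14]). Even with an exact algorithm for UFL, the analyses in [6, 13] would give only 4.

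### 1.2. Our Results

We propose Sample-Alg for unsplittable CLR and Forest-Alg for splittable CLR. Both are randomized, and their guarantees hold in expectation.

| Problem | Previous ratio | Our ratio |
|---|---|---|
| Unsplittable CLR | 4.169 [13] | **3.72** (Theorem 14) |
| Splittable CLR | 4.091 [13] | **3.41** (Theorem 17) |
| Unsplittable MCVRP | 3.792 [3] | **3.52** (Theorem 18) |
| Splittable MCVRP | 10/3 [3] | **3.21** (Theorem 18) |

The improvements come from three ideas.

First, we choose the depots and the forest together. Each customer has a label that bounds its distance to the opened depots. Each forest edge is charged for its *regret*, the part of its length that makes no progress in the labels. We open depots one at a time and let each new depot take over part of the forest. In the analysis, large labels force small regret, so the two costs cannot both be at their worst. Similar trade-offs for fixed depots appear in [2, 3, 8], and regret is used in [15]. Here the labels depend on the depots being chosen.

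Second, for unsplittable CLR we add paths that imitate halves of optimal tours. Sampling rooted paths and attaching the other customers by a forest is due to Friggstad and Mömke [8], whose LP is also the model for ours. We show that each sampled path can carry half a vehicle load with no charge for connecting that load to a depot. To compute the paths, we extend the quota-tree theorem of Chaudhuri *et al.* [16], which Wang [4] applied to CVRP, to prizes and a knapsack constraint.

Last, for splittable CLR we give two tree-splitting procedures that use the regret to pay for fuller vehicles.

Our results are theoretical and we report no experiments. The running time of Sample-Alg is a polynomial of very large degree.

### 1.3. Paper Organization

Section 2 fixes the notation, and Section 3 gives the LP lower bounds. Section 4 constructs the forest used by both algorithms. Sections 5, 6 and 7 treat unsplittable CLR, splittable CLR and MCVRP, and Section 8 concludes. The appendix proves the lemma used to generate paths.

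## 2. Preliminaries

An instance is a complete graph $G=(V\cup U,E,w,\phi,d,k)$ with $n$ customers $V$, depots $U$, a metric $w$, opening costs $\phi$ and positive demands $d$. All data are rational. We scale the demands so that $k=1$, and call $b_v=2d(v)$ the *size* of $v$. Thus a vehicle holds size 2. A customer is *big* if $b_v>1$ and *small* otherwise.

Functions extend to sets and subgraphs by summation. We write $t^+=\max\{t,0\}$ and $w(v,O)=\min_{r\in O}w(v,r)$. A function $h$ is *Lipschitz* if $|h(u)-h(v)|\le w(u,v)$ for all $u,v$.

We often use the following fact. Let $T$ be a tree, $u$ any vertex of $T$, and $O$ the set of opened depots. By doubling and shortcutting, any demand of at most 1 located on $T$ can be served by one tour of cost at most $2w(T)+2w(u,O)$.

As usual, we describe random choices with exact real numbers. Running times are in expectation, and identical tours are listed once with their multiplicity.

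### 2.1. Formal Problem Definition

**Definition 1 (CLR).** Find a set $O\subseteq U$ and a set of tours $\mathcal I$ minimizing $\phi(O)+w(\mathcal I)$, such that

1. each tour starts and ends at the same depot of $O$;
2. each tour delivers at most 1 in total, and only to customers on it;
3. each customer $v$ receives $d(v)$.

In unsplittable CLR, $d(v)\le1$ and each customer is served by a single tour.

We fix an optimal solution with routing cost $\psi^*$ and opening cost $\phi^*$, so that $\mathrm{OPT}=\psi^*+\phi^*$. We may assume that each of its tours is a cycle with one depot that delivers a positive amount to every customer on it.

## 3. Lower Bounds

Our LP has an opening variable $y_r$ for each depot $r$, assignment variables $z_{rv}$, and a vector $x^r\ge0$ on the arcs $(u,v)$ with $u\in V\cup\{r\}$ and $v\in V$. Let $\delta^-(S)$ and $\delta^+(S)$ be the sets of arcs entering and leaving $S$. The constraints are

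$$\sum_{r\in U}z_{rv}=1,\qquad 0\le z_{rv}\le y_r\le1, \tag{1}$$

$$x^r(\delta^-(S))\ge z_{rv}\qquad(v\in S\subseteq V), \tag{2}$$

$$x^r(\delta^-(v))-x^r(\delta^+(v))\ge b_vz_{rv}. \tag{3}$$

Constraint (2) has a flow formulation of polynomial size. We write
$$\phi(y)=\sum_r\phi(r)y_r,\qquad w(x)=\sum_rw(x^r),\qquad \ell(z)=\sum_{r,v}b_vz_{rv}w(r,v),$$
where $w(x^r)=\sum_{(u,v)}w(u,v)x^r_{uv}$.

**Lemma 2.** Let $(x,y,z)$ satisfy (1)–(3), and let $h\ge0$ be Lipschitz with $h(r)=0$. Then
$$0\le\sum_{(u,v)}x^r_{uv}\big(w(u,v)+h(u)-h(v)\big)\le w(x^r)-\sum_vb_vz_{rv}h(v).$$
In particular, $\ell(z)\le w(x)$.

*Proof.* Every summand is nonnegative. The sum equals $w(x^r)-\sum_vh(v)\big(x^r(\delta^-(v))-x^r(\delta^+(v))\big)$, so (3) gives the upper bound. For the last claim, take $h=w(r,\cdot)$ and sum over $r$. ∎

**Lemma 3.** There is a solution $(x^*,y^*,z^*)$ of (1)–(3) with $w(x^*)=\psi^*$ and $\phi(y^*)=\phi^*$.

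*Proof.* Let $y^*$ indicate the optimal depots, and let $z^*_{rv}$ be the fraction of $d(v)$ delivered from $r$. On each optimal tour from $r$, pick a customer with probability proportional to the amount it receives, and direct both sides of the tour from $r$ towards that customer. Let $x^{*r}$ give the expected number of copies of each arc.

Every customer on these tours is reachable from $r$, which gives (2). The picked customer has two entering arcs and no leaving arc, while the other customers are balanced. Since a tour delivers at most 1, each customer is picked with probability at least the amount it receives. This gives (3). ∎

Let $\ell^*=\ell(z^*)$. By Lemma 2, $0\le\ell^*\le\psi^*$.

For unsplittable CLR we strengthen the LP. Define
$$o_v=(b_v-1)^+,\qquad \bar b_v=\min\{b_v,1\},\qquad \omega_v=\min\{1,(2-b_v)/b_v\}.$$

**Definition 4 (Marked path).** A *marked path* at $r$ is a pair $(P,\theta)$. Here $P$ is a path that starts at $r$ and otherwise contains only customers. The vector $\theta\in[0,1]^V$ vanishes outside $P$, has at most one fractional entry, and satisfies
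$$\sum_v\theta_vb_v+\sum_{v:\theta_v>0}o_v\le1. \tag{4}$$

By (4), a big customer cannot have $\theta_v=1$. We add a variable $\xi_{P,\theta}\ge0$ for each marked path. For all $r$ and $v$ we require, with sums taken over the marked paths at $r$,
$$\sum_{(P,\theta):\,v\in P}\xi_{P,\theta}\ge z_{rv},\qquad \sum_{(P,\theta)}\theta_v\,\xi_{P,\theta}\ge\omega_vz_{rv},\qquad\sum_{(P,\theta)}\xi_{P,\theta}\le2ny_r. \tag{5}$$

Let $w(\xi)=\sum w(P)\xi_{P,\theta}$. Fix $\eta=0.001$, and for a path $P$ at $r$ let
$$\widehat w(P)=(2+\eta)w(P)-\max_{v\in P}w(r,v).$$
The next lemma is proved in the appendix.

**Lemma 5.** Given $r$ and $f,g\in\mathbb Q_{\ge0}^V$, one can find in polynomial time a marked path $(P,\theta)$ at $r$ such that, for every marked path $(P^*,\theta^*)$ at $r$,
$$w(P)-f(P)-g\cdot\theta\le\widehat w(P^*)-f(P^*)-g\cdot\theta^*.$$

**Lemma 6.** For unsplittable CLR and rational constants $A,B,C\ge0$ and $D>0$, one can find in polynomial time a solution of (1)–(3) and (5) with
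$$Aw(x)+B\phi(y)+C\ell(z)+Dw(\xi)\le A\psi^*+B\phi^*+C\ell^*+D\big((2+\eta)\psi^*-\ell^*\big).$$

*Proof.* Let $R^*$ be the right-hand side. We first show that the LP has value at most $R^*$ when each path is priced at $\widehat w(P)$ instead of $w(P)$.

Take an optimal tour from $r$, and place its customers in tour order as consecutive intervals of lengths $b_v$ in $[0,2]$. The *share* of $v$ in the half $[0,1]$ or $[1,2]$ is the length of its interval in that half. For the first half, follow the tour from $r$ through the customers with positive share. For the second half, do the same in the reverse direction. The two paths together cost at most the tour.

On each path, a customer with share $\sigma_v$ gets $\theta_v=(\sigma_v-o_v)^+/b_v$. Only the customer containing the point 1 can be fractional or big, so both paths are marked paths. The two values of $\theta_v$ sum to at least $(b_v-2o_v)/b_v=\omega_v$. Hence these paths extend $(x^*,y^*,z^*)$ to a solution of (5). The shares on a path sum to at most 1, so $\max_{v\in P}w(r,v)\ge\sum_v\sigma_vw(r,v)$. The total $\widehat w$-cost is therefore at most $(2+\eta)\psi^*-\ell^*$.

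We now use approximate separation as in [17]. The dual LP has polynomially many variables, and the constraint of a marked path at $r$ has the form $f^r(P)+g^r\cdot\theta-\gamma_r\le Dw(P)$. Run the ellipsoid method on the dual, with the added constraint that its objective is at least $R$. To separate the path constraints, apply Lemma 5 to $f^r/D$ and $g^r/D$. Either the returned path violates its constraint, or all path constraints at $r$ hold with $\widehat w$ in place of $w$.

If some point passes all tests, weak duality gives $R\le R^*$. Otherwise, the LP restricted to the polynomially many generated paths has value less than $R$. The vectors $\theta$ produced in the appendix are vertices of knapsack polytopes, so this value and $R^*$ have bit length polynomial in the input. Binary search on $R$ thus yields a restricted LP of value at most $R^*$. ∎

## 4. Labelled Forests

This section constructs the depots and the forest for both variants.

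**Definition 7 (Labelled forest).** A *labelled forest* $\mathcal T$ consists of a set $Z\subseteq V$, a parent $p(v)\in V\cup U$ for each $v\in V\setminus Z$, and labels $H\ge0$ that vanish on $U$. Following parents from any customer must lead to $Z\cup U$, and
$$H(p(v))\le H(v)+w(p(v),v)\qquad(v\in V\setminus Z). \tag{6}$$
The *regret* of the edge from $v$ to its parent is
$$\rho(v)=\big(w(p(v),v)+H(p(v))-H(v)\big)^+.$$
The forest is *valid* for $O\subseteq U$ if $O$ contains every depot that is a parent and $H(v)\ge w(v,O)$ for all $v\in V$.

The set $Z$ will consist of the customers on a list $\mathcal P$ of sampled marked paths. Let
$$m_v=\bar b_v\prod_{(P,\theta)\in\mathcal P}(1-\theta_v).$$
For parameters $\lambda,\kappa>0$, the *value* of the forest is
$$\operatorname{val}(\mathcal T)=2w(\mathcal T)+2\lambda\rho(\mathcal T)+\kappa\sum_vm_vH(v),$$
where $w(\mathcal T)$ and $\rho(\mathcal T)$ are the total length and the total regret of its edges.

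Two more parameters are a time horizon $\beta$ and a sampling rate $a$. We put $s=1-e^{-a}$. In the splittable case no paths are sampled, and we set $a=0$, $\bar b_v=b_v$ and $\omega_v=1$.

### 4.1. The Algorithm

We first describe how a new depot takes over part of the forest. Let $W$ be a finite set and $r\notin W$. Let $c\ge0$ be costs on the arcs from $W\cup\{r\}$ to $W$, and let $\pi\ge0$ be penalties on $W$.

A *completion* of $Z'\subseteq W$ is a set $R$ with $Z'\subseteq R\subseteq W$, together with one arc entering each vertex of $R\setminus Z'$. These arcs must have their tails in $R\cup\{r\}$ and form no cycle. The cost of the completion is the cost of its arcs plus $\pi(W\setminus R)$.

The next lemma combines the prize-collecting algorithm of Dezfuli *et al.* [18] with a directed version of the bridge lemma of Böhm *et al.* [19].

**Lemma 8.** There is a polynomial-time algorithm that computes a completion from $c,\pi,Z'$ with the following guarantee. Suppose that a rational arc vector $x\ge0$, a vector $\zeta\in[0,1]^W$, a number $s\in[0,1]$ and a random set $Z'$ satisfy
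$$x(\delta^-(v))\ge x(\delta^+(v)),\qquad x(\delta^-(S))\ge\zeta_v,\qquad\Pr[v\in Z']\ge s\zeta_v$$
for all $v\in S\subseteq W$. Then the expected cost of the completion is at most
$$(1-s)c(x)+\sum_v(1-\zeta_v)\pi_v.$$

*Proof.* We use induction on $|W|$, the empty case being trivial. Note that any arc set contains a completion whose set $R$ consists of the vertices reachable from $Z'\cup\{r\}$.

For each $v$, let $\mu_v$ be the minimum of $\pi_v$ and the costs of the arcs entering $v$, and subtract $\mu_v$ from all these numbers. The cost of every completion drops by $\sum_{v\notin Z'}\mu_v$, which has expectation at most $\sum_v\mu_v(1-s\zeta_v)$. The claimed bound drops by at least $\sum_v\mu_v\big((1-s)\zeta_v+1-\zeta_v\big)$, which is the same quantity. So we may assume that every vertex has zero penalty or an entering arc of cost zero.

*Case 1: some $\pi_v=0$.* Delete $v$, and replace each $c(u,u')$ by $\min\{c(u,u'),c(u,v)+c(v,u')\}$. Recurse on $Z'\setminus\{v\}$ and expand the shortcuts.

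To apply the induction hypothesis, we need an arc vector for the smaller instance. Scale $x$ to be integral, and add arcs into $r$ to make it Eulerian. We use the theorem of Frank [20] and Jackson [21]: in an Eulerian digraph, the arcs at any vertex $v$ can be paired as $(u,v),(v,u')$ and replaced by arcs $(u,u')$ without reducing the arc-connectivity between any two other vertices. Do this, delete loops and arcs into $r$, and scale back. The resulting vector satisfies the hypotheses and costs at most $c(x)$.

*Case 2: every vertex has an entering arc of cost zero.* Choose one such arc per vertex. If these arcs form no cycle, they contain a completion of cost zero. Otherwise, contract a cycle $K$ and keep the cheapest of any parallel arcs. Give the new vertex penalty $\pi(K)$, and put it in $Z'$ exactly when $K$ meets $Z'$. With $\zeta_K=\max_{v\in K}\zeta_v$, the hypotheses still hold and the claimed bound does not increase. Recurse, and add the arcs of $K$ at no cost. ∎

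During the algorithm, the *charge* $q_v$ of a customer is its contribution to $\operatorname{val}(\mathcal T)$, plus $\phi(p(v))$ if its parent is a depot that has not been opened. Let $Q=\sum_vq_v$.

---
**Algorithm 1** The forest-building procedure

**Input:** An instance of CLR, an LP solution, and parameters $\lambda,\kappa,\beta,a$.
**Output:** Opened depots $O$, marked paths $\mathcal P$, and a labelled forest $\mathcal T$.

1. Draw $\alpha$ uniformly from $[1/2,1]$. For each $v$, let $F_v(t)=\sum_{r:w(r,v)\le t}z_{rv}$, $t_v=\min\{t:F_v(t)\ge\alpha\}$, and $U_v=\{r\in U:w(r,v)\le t_v\}$.
2. Scan the customers by nondecreasing $t_v$. Make $v$ a *center* if $U_v$ is disjoint from $U_j$ for all earlier centers $j$. Set $h(u)=\min_{j\text{ center}}(w(u,j)+t_j)$ for $u\in V\cup U$.
3. Set $O=\mathcal P=Z=\emptyset$ and $H=h$ on $V$. Choose the parents to minimize $Q$, by computing a minimum-cost arborescence with the depots contracted.
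4. During the time interval $[0,\beta]$, let each depot $r$ arrive according to an independent Poisson process of rate $y_r$. At each arrival of $r$, perform the following *round*.
   - (a) Replace $h$ by $\min\{h,w(r,\cdot)\}$, and set $\pi_v=q_v-\kappa m_vh(v)$. Set $c(u,v)=0$ if $v\in Z$, and $c(u,v)=2w(u,v)+2\lambda\big(w(u,v)+h(u)-h(v)\big)$ otherwise.
   - (b) Open $r$. For each marked path at $r$, independently add to $\mathcal P$ a Poisson number of copies with mean $a\xi_{P,\theta}/y_r$. Let $Z'$ be the set of customers on the added paths.
   - (c) Compute a completion of $Z'$ by Lemma 8, with vertex set $R$. Add $Z'$ to $Z$ and set $H=h$ on $R$. For each $v\in R\setminus Z$, make the tail of its entering arc its parent.
5. For each center $j$ with $U_j\cap O=\emptyset$, open a cheapest depot of $U_j$. Open every depot that is a parent. Return $(O,\mathcal P,\mathcal T)$.
---

### 4.2. The Analysis

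Throughout the algorithm, $h$ is Lipschitz and $H\ge h$ on $V$, so the penalties are nonnegative. Labels never increase, and a customer outside $Z$ changes its label only when it is given a parent in Step 4(c). Both ends of such a new edge have labels equal to $h$. Hence (6) is preserved.

New parents lie in $R\cup\{r\}$ and lead to $Z\cup\{r\}$, so no cycle arises. After Step 5 we have $h(v)\ge w(v,O)$, and thus the returned forest is valid for $O$.

Let $Q(\tau)$ be the total charge at time $\tau$.

**Lemma 9.** It holds that
$$\mathbb E\,Q(0)\le(2+2\lambda)\psi^*+\phi^*+3\kappa\sum_vb_v\int_0^\infty\min\{1,2(1-F_v(t))\}\,dt.$$

*Proof.* Each $v$ has a center $j$ with $t_j\le t_v$ and $U_j\cap U_v\ne\emptyset$, so initially $h(v)\le3t_v$. Moreover, $\Pr[t_v>t]=\Pr[\alpha>F_v(t)]=\min\{1,2(1-F_v(t))\}$. This bounds the label term.

Assign each customer to one optimal depot that serves it, and shortcut the tours of each such depot $r$ into one cycle $rv_1\dots v_ir$ through its assigned customers. Choose the direction in which $h(v_1)\le h(v_i)$, and drop the last edge. The regrets along the resulting path sum to at most its length plus $h(v_1)-h(v_i)$, and hence to at most its length. These paths are a possible choice of parents in Step 3, and they pay for each optimal depot at most once. ∎

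**Lemma 10.** Fix the state before a round for $r$, and let $h^r=\min\{h,w(r,\cdot)\}$. The change $\Delta Q$ in this round satisfies
$$y_r\,\mathbb E\,\Delta Q\le-\sum_vz_{rv}q_v+2(1-s)\Big(\sum_{(u,v):\,v\notin Z}x^r_{uv}w(u,v)+\lambda w(x^r)\Big)+\sum_vz_{rv}h^r(v)\Theta_v,$$
where $\Theta_v=\kappa(1-s\omega_v)m_v-2\lambda(1-s)b_v$.

*Proof.* Let $\zeta_v=z_{rv}/y_r$, and let $m'_v$ be the new value of $m_v$. By convexity, $e^{-at}\le1-st$ for $t\in[0,1]$. So (5) gives
$$\Pr[v\in Z']\ge s\zeta_v,\qquad\mathbb E\,m_v'\le m_ve^{-a\omega_v\zeta_v}\le m_v(1-s\omega_v\zeta_v).$$

The new charge of $v\in R$ is $\kappa m'_vh^r(v)$ plus the cost of its arc in the completion, if it has one. For $v\notin R$ we have $m'_v=m_v$, and the new charge is at most $q_v=\pi_v+\kappa m'_vh^r(v)$. By Lemma 8 applied to $x^r/y_r$, the expected new total charge is at most
$$\frac{1-s}{y_r}c(x^r)+\sum_v(1-\zeta_v)q_v+\kappa\sum_v\zeta_v(1-s\omega_v)m_vh^r(v).$$
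Finally, Lemma 2 gives
$$c(x^r)\le2\sum_{(u,v):\,v\notin Z}x^r_{uv}w(u,v)+2\lambda\Big(w(x^r)-\sum_vb_vz_{rv}h^r(v)\Big).$$
Substituting this bound and subtracting $Q$ proves the lemma. ∎

To state the guarantee of Algorithm 1, define
$$\begin{aligned}
I(F)&=\frac{e^{-\beta}}{1-F}\Big(\kappa\big(e^{\beta(1-s)(1-F)}-1\big)-2\lambda(1-s)\big(e^{\beta(1-F)}-1\big)\Big),\\
A&=2(e^{-s\beta}-e^{-\beta})+2\lambda(1-s)(1-e^{-\beta}),\\
B&=\beta+\frac{4e^{-\beta/2}-2e^{-\beta}}{\beta}-\frac{4(e^{-\beta/2}-e^{-\beta})}{\beta^2},\\
C&=\max\{I(0)+3\kappa e^{-\beta},\ I(1/2)+6\kappa e^{-\beta}\}.
\end{aligned}$$

**Lemma 11.** Suppose that $\kappa(1-s)^2e^{-s\beta}\ge2\lambda$ and $\frac s{1-s}+s\beta\le\frac12$. Then $\mathbb E\,w(\mathcal P)=a\beta\,w(\xi)$ and
$$\mathbb E[\phi(O)+\operatorname{val}(\mathcal T)]\le e^{-\beta}\big((2+2\lambda)\psi^*+\phi^*\big)+Aw(x)+B\phi(y)+C\ell(z).$$

*Proof.* Depot $r$ has $\beta y_r$ rounds in expectation, which gives the first claim.

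*The depots.* The depots opened in Step 4 cost at most $\beta\phi(y)$ in expectation. Fix $\alpha$. The sets $U_j$ of the centers are disjoint and satisfy $y(U_j)\ge\alpha$. So $U_j$ has no arrival with probability at most $e^{-\alpha\beta}$, and its cheapest depot costs at most $\frac1\alpha\sum_{r\in U_j}y_r\phi(r)$. Since $1/\alpha\le3-2\alpha$ on $[1/2,1]$, these two kinds of depots have expected cost at most
$$\Big(\beta+2\int_{1/2}^1(3-2\alpha)e^{-\alpha\beta}d\alpha\Big)\phi(y)=B\phi(y).$$
The remaining depots and $\operatorname{val}(\mathcal T)$ are paid for by $Q(\beta)$.

*The drift of the charge.* The derivative of $\mathbb E\,Q(\tau)$ is the expectation of $\sum_ry_r\mathbb E\,\Delta Q$. We sum Lemma 10 over $r$ and bound its three terms. By (1), the first term sums to $-Q(\tau)$. Rounds that put $v$ on a sampled path occur at rate at least $s$, so $\Pr[v\notin Z]\le e^{-s\tau}$. The second term thus contributes at most $2(1-s)(e^{-s\tau}+\lambda)w(x)$.

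For the third term, fix $v$ and write
$$\sum_rz_{rv}h^r(v)=\int_0^\infty(1-F_v(t))\,\mathbf 1[h(v)>t]\,dt.$$
Fix $t$ and let $F=F_v(t)$. The event $h(v)>t$ means that the initial value of $h(v)$ exceeds $t$ and that no depot within distance $t$ of $v$ has arrived. It has probability at most $e^{-F\tau}$, and it is independent of the arrivals and the sampled paths of the farther depots. Hence, with $\tau'=(1-F)\tau$,
$$\mathbb E[m_v\mid h(v)>t]\le\bar b_ve^{-s\omega_v\tau'}.$$

We claim that
$$(1-s\omega_v)\bar b_ve^{-s\omega_v\tau'}\le(1-s)b_ve^{-s\tau'}.$$
This is an equality except for a big customer in the unsplittable case. For such a customer $\bar b_v=1$, and the second assumption gives
$$\ln\frac{1-s\omega_v}{1-s}+s(1-\omega_v)\tau'\le(1-\omega_v)\Big(\frac s{1-s}+s\beta\Big)\le\frac{1-\omega_v}2=\frac{b_v-1}{b_v}\le\ln b_v.$$

It follows that $\mathbb E[\Theta_v\mid h(v)>t]\le(1-s)b_v(\kappa e^{-s\tau'}-2\lambda)$. This bound is nonnegative by the first assumption. Therefore $\mathbb E\big[\Theta_v\mathbf 1[h(v)>t]\big]\le b_vJ(F,\tau)$, where
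$$J(F,\tau)=(1-s)e^{-F\tau}\big(\kappa e^{-s(1-F)\tau}-2\lambda\big).$$
Altogether,
$$\frac{d}{d\tau}\mathbb E\,Q\le-\mathbb E\,Q+2(1-s)(e^{-s\tau}+\lambda)w(x)+\sum_vb_v\int_0^\infty(1-F_v(t))J(F_v(t),\tau)\,dt.$$

*Integration.* Multiply by $e^{\tau-\beta}$ and integrate over $[0,\beta]$. Since $\int_0^\beta e^{\tau-\beta}J(F,\tau)\,d\tau=I(F)$, Lemma 9 yields
$$\mathbb E\,Q(\beta)\le e^{-\beta}\big((2+2\lambda)\psi^*+\phi^*\big)+Aw(x)+\sum_vb_v\int_0^\infty(1-F_v(t))\,\widetilde I(F_v(t))\,dt,$$
where $\widetilde I(F)=I(F)+3\kappa e^{-\beta}\min\{\frac1{1-F},2\}$.

Differentiating twice and using the first assumption shows that $J$ is nonincreasing and convex in $F$, and hence so is $I$. Thus $\widetilde I$ is convex on $[0,1/2]$ and nonincreasing on $[1/2,1]$, which gives $\widetilde I\le C$. The lemma follows because $\sum_vb_v\int_0^\infty(1-F_v(t))\,dt=\ell(z)$. ∎

## 5. Unsplittable CLR

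In this section $\lambda=1/2$ and $\kappa=2$.

### 5.1. The Algorithm

We first split the forest from the leaves upwards, as in [6]. The demand left over at a sampled path is then packed along that path. A *bundle* is a set of unserved customers that moves up the forest, and its edges are those it has traversed.

---
**Algorithm 2** An approximation algorithm for unsplittable CLR (Sample-Alg)

**Input:** An instance of unsplittable CLR.
**Output:** A feasible solution.

1. Apply Lemma 6 with the coefficients $(2.2752,\ 3.69,\ 0.6788,\ 0.6764)$. Run Algorithm 1 with $\beta=3.56$ and $a=0.095$.
2. Process the customers $v\notin Z$ from the leaves upwards. If $v$ is big, serve it alone, and otherwise make it a bundle. Merge the bundles at $v$ one at a time. Whenever a bundle has size at least 1, serve it by one tour, connected to $O$ at its customer of least label. Move the remaining bundle, if any, to $p(v)$.
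3. Serve each bundle that reaches a depot from that depot. A bundle that reaches $u\in Z$ becomes a *paying item*, located at $u$ on the first path of $\mathcal P$ containing $u$.
4. For each $(P,\theta)\in\mathcal P$ and each customer $v$ on $P$, flip an independent coin that succeeds with probability $\theta_v$. Treat each $v\in Z$ as follows.
   - If some coin of $v$ succeeds, make $v$ a *free item* on the first such path.
   - Otherwise, if $v$ is small, make it a *paying item* on the first path containing it.
   - Otherwise, serve $v$ alone.
5. On each path, scan the items from the far end towards the depot. Add them to the current group, and start a new group whenever the size would exceed 2.
6. Serve each group by one tour, using the edges of its bundles and a segment of the path. The segment of the last group runs from its first item to the depot. The segment of any other group runs from its first item to its *successor*, the first item of the next group. Such a group is connected to $O$ at the location of least label among its items and its successor.
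---

The segments on a path are edge-disjoint, and each forest edge belongs to at most one bundle. Every tour carries size at most 2, so the solution is feasible.

### 5.2. The Analysis

Fix the output of Algorithm 1, a path $(P,\theta)\in\mathcal P$ and a level $t\ge0$. Call an item on $P$ *high* if its location has a label greater than $t$. Let $M(t)$ be the total size of the high paying items. Let $N(t)$ count the groups, other than the last, whose items and successor are all high. The connections to $O$ made for $P$ in Step 6 cost at most $2\int_0^\infty N(t)\,dt$.

**Lemma 12.** Over the coins of Step 4, $\mathbb E\,N(t)\le\mathbb E\,M(t)$.

*Proof.* Let $u$ be the customer with fractional $\theta_u$, and let $X$ be the indicator of its coin on $P$. Write $\vartheta,b,o$ for $\theta_u,b_u,o_u$. If there is no such customer, or if $H(u)\le t$, set $X=\vartheta=b=o=0$. Every item on $P$ has size at most 1, except possibly $u$ when $X=1$.

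Let $\Lambda$ be the total size of the high items, and suppose that $N(t)\ge1$. A counted group and its successor together have size greater than 2. So every counted group has size greater than 1, except that a group whose successor is $u$ may fall short by $oX$. Adding up the counted groups and the successor of the last of them gives
$$\Lambda>2\qquad\text{and}\qquad N(t)\le\Lambda-1+oX. \tag{7}$$

Let $\Lambda_0$ be the total size of the high items other than $u$. It is independent of $X$, and we condition on all coins of the customers other than $u$. By (4), the free items other than $u$ have total size at most $1-\vartheta b-o$.

If $\Lambda_0>1$, the second inequality in (7) also holds when $N(t)=0$. Since $\Lambda\le M(t)+(1-\vartheta b-o)+bX$, we obtain
$$N(t)\le M(t)+(X-\vartheta)b,$$
and the last term has mean zero.

If $\Lambda_0\le1$, then $N(t)=0$ unless $\Lambda_0+b>2$. In that case $u$ is big, $\Lambda_0-1+o>0$, and $N(t)=0$ whenever $X=0$. By (7),
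$$\mathbb E\,N(t)\le\vartheta(\Lambda_0-1+o+b)\le\Lambda_0-1+o+\vartheta b\le M(t).\qquad∎$$

**Lemma 13.** Given the output of Algorithm 1, the expected routing cost of Sample-Alg is at most $\operatorname{val}(\mathcal T)+2w(\mathcal P)$.

*Proof.* The doubled edges cost at most $2w(\mathcal T)+2w(\mathcal P)$. It remains to bound the connections to $O$.

A big customer served alone costs at most $2H(v)=2\bar b_vH(v)$. A bundle served in Step 2 has size at least 1, so its connection costs at most $2\sum b_vH(v)$, summed over its customers. By Lemma 12, the connections in Step 6 cost in expectation at most twice the sum of size times label over all paying items.

Consider a bundle $S$ that became an item at $u$. By (6), every forest edge satisfies $(H(p(v))-H(v))^+\le\rho(v)/2$. Let $\rho(S)$ be the total regret of the edges of $S$. Since $b(S)\le1$,
$$2b(S)H(u)\le2\sum_{v\in S}b_vH(v)+\rho(S).$$

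So each customer that is not a free item is charged at most $2\bar b_vH(v)$, and each edge is charged at most its regret. Customer $v$ is not a free item with probability $m_v/\bar b_v$. The expected connection cost is therefore at most $\rho(\mathcal T)+2\sum_vm_vH(v)$. ∎

**Theorem 14.** For unsplittable CLR, Sample-Alg is a randomized polynomial-time 3.72-approximation algorithm.

*Proof.* For $\beta=3.56$ and $a=0.095$ we have $s\approx0.090627$, $e^{-s\beta}\approx0.724240$ and $e^{-\beta}\approx0.028439$. Hence $2(1-s)^2e^{-s\beta}>1.19$ and $\frac s{1-s}+s\beta<0.43$, so Lemma 11 applies. Moreover, $I(0)\approx0.508091$ and $I(1/2)\approx0.20532$. Thus
$$A<2.2752,\qquad B<3.69,\qquad C<0.6788,\qquad2a\beta=0.6764.$$
By Lemmas 6, 11 and 13, the expected total cost is at most
$$0.0285(3\psi^*+\phi^*)+2.2752\psi^*+3.69\phi^*+0.6788\ell^*+0.6764(2.001\psi^*-\ell^*).$$
Since $\ell^*\le\psi^*$, this is at most $3.717\psi^*+3.719\phi^*\le3.72\cdot\mathrm{OPT}$.

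In expectation there are at most $\beta|U|$ rounds, and by (5) each samples at most $2an$ paths. The running time is therefore polynomial. ∎

## 6. Splittable CLR

Here $Z=\emptyset$ and $m_v=b_v$. We say that a splitting procedure has *guarantee* $(\lambda,\kappa)$ if it turns any valid labelled forest into tours of expected cost at most
$$2w(\mathcal T)+2\lambda\rho(\mathcal T)+2\kappa\sum_vd(v)H(v)=\operatorname{val}(\mathcal T).$$
The procedure of Harks *et al.* [6] has guarantee $(0,2)$. We give procedures with guarantees $(1,1)$ and $(0.34,1.35)$.

### 6.1. The Algorithm

Both procedures first serve $\lfloor d(v)\rfloor$ units of each customer by direct trips, at a cost of at most $2H(v)$ per unit. This is within either guarantee, so we assume $0\le d(v)<1$ from now on.

**The cutting procedure.** This is tour partitioning [1] applied to a preorder. List the vertices of each tree in depth-first preorder, starting with the depot, and lay out their demands consecutively on a line. Cut the line at unit spacing with a uniformly random offset. Serve each part by one tour.

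**The merging procedure.** We process each tree from the leaves upwards. A bundle now consists of unserved portions of demand, with total *load* at most 1. At a customer $v$, make its demand a new bundle. While two bundles $S_1,S_2$ with loads $L_1\ge L_2$ are present at $v$, do the following.

- If $L_1+L_2\le1$, merge them.
- Otherwise, if $L_1\ge20/27$, serve $S_1$.
- Otherwise, let $g=\frac{20/27-L_1}{1-L_1}$ and $\gamma=\frac g{1+g}$, and choose one of three options:
  - with probability $1-g$, serve $S_1$;
  - with probability $\gamma$, serve $S_2$ together with $1-L_2$ units *split* from $S_1$;
  - with probability $g\gamma$, serve $S_1$ together with $1-L_1$ units split from $S_2$.

To split a bundle, arrange its demand in preorder around a circle and take a uniformly random arc of the required length. Each tour uses the forest paths from its demand to $v$, and is connected to $O$ at the vertex of least label on these paths. The last bundle at $v$ moves to $p(v)$. A bundle that reaches a depot is served from there.

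---
**Algorithm 3** An approximation algorithm for splittable CLR (Forest-Alg)

**Input:** An instance of splittable CLR.
**Output:** A feasible solution.

1. Minimize $3.284\,w(x)+3.364\,\phi(y)$ subject to (1)–(3).
2. Run Algorithm 1 with $\lambda=0.505$, $\kappa=1.2625$, $\beta=3.2$ and $a=0$.
3. Apply both splitting procedures to the forest, and return the cheaper solution.
---

### 6.2. The Analysis

**Lemma 15.** The cutting procedure has guarantee $(1,1)$.

*Proof.* Fix a tree. Let $u_0$ be its depot, and let $u_j$ be the customer containing the $j$-th cut. Part $j$ lies on the vertices from $u_j$ to $u_{j+1}$ in preorder, or to the end of the list if it is the last part. Let $u'_j$ be the lowest common ancestor of these vertices, and let $P_j$ be the path from $u_j$ up to $u'_j$. The vertices are connected by $P_j$ and the parent edges of those other than $u_j$. These parent edges are distinct for distinct $j$.

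Connect the tour to $O$ at $u'_j$. By the definition of regret,
$$w(P_j)+H(u'_j)\le\rho(P_j)+H(u_j).$$
The edge above $v$ lies on $P_j$ only if part $j$ starts in the subtree of $v$ and ends after it. This happens for at most one $j$, so the paths $P_j$ are edge-disjoint. Finally, $H(u_0)=0$, and each customer $v$ contains a cut with probability $d(v)$. Summing over the parts and doubling proves the lemma. ∎

**Lemma 16.** The merging procedure has guarantee $(0.34,1.35)$.

*Proof.* In this proof let $\lambda=0.34$, $\kappa=1.35=27/20$ and $f(t)=\min\{\lambda,\kappa t\}$.

Consider a bundle of load $L>0$ at $v$. Let $L_e$ be the part of its load that lies below edge $e$. The *level* of a portion of its demand is the least label on the path from that portion to $v$. Let $M\le H(v)$ be the average level, weighted by demand. The potential of the bundle is
$$\Phi=\sum_{e:L_e>0}w(e)\big(1+f(L_e)\big)+\kappa LM+\lambda(H(v)-M).$$

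The new bundle of customer $v$ has potential $\kappa d(v)H(v)$. We show that moving a bundle over the edge $e$ above $v$ adds at most $w(e)+\lambda\rho(v)$. We also show that in every other step, the expected decrease in total potential is at least half the expected cost of the tour produced. The lemma follows from these facts.

*Moving.* If $H(p(v))\ge H(v)$, the levels do not change. The potential grows by $w(e)(1+f(L))+\lambda(H(p(v))-H(v))\le w(e)+\lambda\rho(v)$.

Otherwise, let $\Delta=H(v)-H(p(v))$. The average level falls by some $\Delta'\in[0,\Delta]$, so the last two terms of $\Phi$ fall by $\kappa L\Delta'+\lambda(\Delta-\Delta')\ge f(L)\Delta$. The potential grows by at most $w(e)+f(L)(w(e)-\Delta)\le w(e)+\lambda\rho(v)$.

*Merging and serving.* Distinct bundles have disjoint edge sets. In a merge, the first two terms of $\Phi$ add up and the third is averaged, so the total does not grow. If $L\ge1/\kappa$, half the cost of serving the bundle is at most the length of its edges plus $M$, which is at most $\Phi$. The same holds at a depot, where $M=0$.

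*The random step.* Here $1/2<L_1<1/\kappa$. A split leaves load $R=L_1+L_2-1\le2L_1-1$. We have $\gamma=\frac{20-27L_1}{47-54L_1}$, and we claim that
$$\gamma\big(1+\kappa(2L_1-1)\big)\le\lambda,\qquad2\gamma\le\kappa(1-L_1). \tag{8}$$
After clearing the denominator, these inequalities read
$$72.9L_1^2-81.81L_1+22.98\ge0,\qquad72.9L_1^2-82.35L_1+23.45\ge0.$$
Both quadratics have negative discriminant, which proves (8). We treat the three terms of $\Phi$ in turn.

The first term pays for the forest edges of the tour. Suppose a bundle of load $L$ is split, and let $e$ be one of its edges. Say that $e$ is *shared* if both the served part and the remainder have demand below it. The demand below $e$ is contiguous on the circle, so $e$ is shared with probability at most $\min\{1,2L_e/L\}$. The remaining load $L'_e$ below $e$ has mean $L_eR/L$. Since $L\ge L_2=1-L_1+R$, inequalities (8) give
$$\gamma\big(\Pr[e\text{ is shared}]+\mathbb E f(L'_e)\big)\le\min\Big\{\gamma(1+\kappa R),\ \frac{\gamma(2+\kappa R)L_e}{L}\Big\}\le f(L_e).$$

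After the split, the use of $e$ by the tour plus its remaining potential is $w(e)\big(1+\mathbf 1[e\text{ is shared}]+f(L'_e)\big)$. Bundle $S_1$ is split with probability $\gamma$ and is otherwise served whole. Bundle $S_2$ is split with probability $g\gamma$, is untouched with probability $1-g$, and is otherwise served whole. For an edge of either bundle, the expected use plus remaining potential is thus at most $w(e)(1+f(L_e))$.

The second term pays for the connection to $O$. The least label on the tour has mean at most $(1-g)M_1+g\min\{M_1,M_2\}$, where $M_i$ is the average level of $S_i$. Let $\sigma_i$ be the expected load served from $S_i$. Then
$$\sigma_1+\sigma_2=(1-g)L_1+g=1/\kappa,\qquad\sigma_2=\gamma\big(L_2+g(1-L_1)\big)\le\gamma/\kappa\le g/\kappa.$$
All portions of a bundle are equally likely to be served. So the second term falls in expectation by
$$\kappa\sigma_1M_1+\kappa\sigma_2M_2\ge(1-g)M_1+g\min\{M_1,M_2\}.$$

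The third term does not grow in expectation. Only one of the two bundles survives, and a split preserves its expected average level. ∎

**Theorem 17.** For splittable CLR, Forest-Alg is a randomized polynomial-time 3.41-approximation algorithm.

*Proof.* By Lemmas 15 and 16, Step 3 has guarantee
$$\tfrac14(1,1)+\tfrac34(0.34,1.35)=(0.505,1.2625).$$
Lemma 11 applies because $s=0$ and $\kappa\ge2\lambda$. For $\beta=3.2$ we have $e^{-\beta}\approx0.040762$, $I(0)\approx0.24221$ and $I(1/2)\approx0.08137$. Thus $A<2.8874$, $B<3.364$ and $C<0.3966$. Since $\ell(z)\le w(x)$, the expected total cost is at most
$$0.0408(3.01\psi^*+\phi^*)+3.284\,w(x)+3.364\,\phi(y).$$
By Lemma 3, this is at most $3.407\psi^*+3.405\phi^*\le3.41\cdot\mathrm{OPT}$. Every step takes polynomial time. ∎

## 7. Multidepot Vehicle Routing

When $\phi\equiv0$, all depots can be opened in a single round.

**Theorem 18.** MCVRP has a randomized polynomial-time 3.21-approximation algorithm in the splittable case and a randomized polynomial-time 3.52-approximation algorithm in the unsplittable case.

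*Proof.* Let $H=h=w(\cdot,U)$, and make each customer a child of its nearest depot. Contract the depots into one root, keeping the cheapest of any parallel arcs. Perform one round of Algorithm 1, sampling every marked path a Poisson number of times with mean $a\xi_{P,\theta}$, where $a\le1/2$.

Lemma 8 applies to $\sum_rx^r$ with $\zeta\equiv1$. Also $\mathbb E\,m_v\le\bar b_ve^{-a\omega_v}\le b_ve^{-a}$, because a big unsplittable customer satisfies $a(1-\omega_v)\le\ln b_v$. For $\kappa\ge2\lambda$, Lemma 2 and the inequality $\sum_vb_vh(v)\le\ell(z)$ give
$$\mathbb E\operatorname{val}(\mathcal T)\le e^{-a}\big((2+2\lambda)w(x)+(\kappa-2\lambda)\ell(z)\big).$$

In the splittable case, minimize $w(x)$ and take $a=0$. Weighting Lemmas 15 and 16 by $2/5$ and $3/5$ gives the guarantee $(0.604,1.21)$. The expected cost is at most $3.208\,w(x)+0.002\,\ell(z)\le3.21\psi^*$.

In the unsplittable case, take $(\lambda,\kappa)=(1/2,2)$ and $a=0.352$, so that $e^{-a}<0.7033$. Apply Steps 2–6 of Sample-Alg. By Lemma 13, the expected cost is at most $0.7033(3w(x)+\ell(z))+0.704\,w(\xi)$. Choosing the LP solution by Lemma 6 with these coefficients bounds it by
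$$0.7033(3\psi^*+\ell^*)+0.704(2.001\psi^*-\ell^*)\le3.52\psi^*.\qquad∎$$

## 8. Conclusion

We have shown that CLR can be approximated within 3.72 for unsplittable demands and within 3.41 for splittable demands, which settles the question raised in [13]. We do not claim that these constants are tight. It remains open whether the ratios can be matched by fast deterministic algorithms, and whether a ratio of 3 is attainable for CLR or even for MCVRP.

## Appendix A. Proof of Lemma 5

We use the primal-dual process of Goemans and Williamson [22] and compare its tree with a path, as in [16]. Interpolating at a critical Lagrange multiplier follows Garg [23], and guessing a few vertices follows Arora and Karakostas [24].

### A.1. Reduction and Guessing

It suffices to prove the lemma when the conditions on $\theta\in[0,1]^{V(P)}$ are replaced by a single constraint $b\cdot\theta\le\Gamma$. Indeed, we solve this version once with $\Gamma=1$ and $g$ set to zero on all big customers. We solve it again for each big $u$, with $\Gamma=1-o_u$ and $g$ set to zero on the other big customers. Every marked path is feasible, with unchanged value, in one of these instances.

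For each path found, we reoptimize $\theta$ by the greedy rule for fractional knapsack, using only customers with positive $g$. This yields marked paths, and we return the best one.

Fix a feasible pair $(P^*,\theta^*)$. Let $L=w(P^*)$ and $\delta=\eta/18$, and let $v^*$ be a vertex of $P^*$ farthest from $r$. By walking along $P^*$, we can select a set $N$ of at most $\delta^{-2}+2$ of its vertices, including $r$ and $v^*$, such that $\varepsilon=\max_{v\in P^*}w(v,N)\le\delta^2L$. We try all polynomially many choices of $(N,v^*,\varepsilon)$ and analyze the correct one.

Let $W$ consist of $r$ and the customers within distance $\varepsilon$ of $N$. Put $c=2(1+\delta)w$ and $t_0=2(1+\delta)\varepsilon$. For a multiplier $\nu\ge0$, let $\pi_r=0$ and $\pi_v=f_v+(g_v-\nu b_v)^+$. Then
$$f(P^*)+g\cdot\theta^*\le\pi(P^*)+\nu\Gamma. \tag{A.1}$$

### A.2. The Primal-Dual Process

The process maintains a partition of $W$ into components, each *active* or *dead*, and values $\mu_S\ge0$ for $S\subseteq W$. The *slack* of $S$ is $\pi(S)-2\sum_{S'\subseteq S}\mu_{S'}$. Components disjoint from $N$ must have nonnegative slack. For each edge $e$, the values of the sets containing exactly one end of $e$ must sum to at most $c(e)$, and $e$ is *tight* if equality holds.

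A *run* starts with active singletons and $\mu=0$. It performs the following steps in any feasible order until one component remains.

- Merge two components along a tight edge into an active component.
- Declare dead an active component that avoids $N$ and has zero slack.
- Increase $\mu_S$ at unit rate for all active components $S$.

We call a set dead if it was declared dead at some point of the run.

For fixed $\nu$, all runs produce the same $\mu$. To see this, consider a period of growth. No tight edge leaves an active component, so each active component is a connected component of the graph of tight edges, and it meets $N$ or has positive slack. Every other connected component of that graph is a union of dead components, so it avoids $N$ and has zero slack. Thus the current $\mu$ determines which sets grow.

For $X\subseteq W$, let $Y(X)=2\sum\{\mu_S:r\notin S,\ S\cap X\ne\emptyset\}$. We have
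$$Y(W)\le c(P^*)+\pi(W\setminus P^*). \tag{A.2}$$
Indeed, suppose that at some moment $P^*$ meets $j\ge1$ active components other than that of $r$. It enters all of them, leaves all but at most one, and also leaves the active component of $r$. So it crosses active boundaries at least $2j$ times, and integrating over time gives $Y(P^*)\le c(P^*)$. By the slack constraints, the sets missed by $P^*$ contribute at most $\pi(W\setminus P^*)$ to $Y(W)$.

### A.3. Pruned Forests

Fix a run and a set $X\ni r$. From the tree of merging edges, remove every edge that merged two components both meeting $X$. By induction on the merges, a component avoiding $X$ still induces a tree, and a component meeting $X$ induces a forest with exactly one vertex of $X$ in each tree.

Next, while some dead set disjoint from $X$ has exactly one edge of the current forest leaving it, delete its vertices. Call the result $K(X)$. Define $K(X,v)$ in the same way, except that sets containing $v$ are never deleted. Both forests contain $N$.

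At any moment of the run, contract the current components and identify those meeting $X$ into a root. Either forest $K$ becomes a tree. Suppose that, apart from the root, this tree has $j$ active nodes and $i$ dead leaves. Then the active components have total degree at most $2j+i$.

For $K(X)$ we always have $i=0$. For $K(X,v)$, a dead leaf must contain $v$. The component of $v$ meets $N$ after time $t_0$, since the component of its nearest vertex of $N$ grows at all times. Hence both forests satisfy $c(K)\le Y(K)-Y(X)+t_0$.

The deleted vertices form a disjoint union of dead sets, so $\pi(W\setminus K)\le Y(W)-Y(K)$. Therefore
$$c(K)+\pi(W\setminus K)\le Y(W)-Y(X)+t_0. \tag{A.3}$$

We need three more properties.

**(i)** *$K(X)$ does not depend on the order of deletions, and $K(X\cup\{v\})\subseteq K(X,v)$.*

Let $K'$ be a fully pruned forest for some $X'\supseteq X$. Consider a pruning for $X$ that deletes only sets disjoint from $X'$. Initially its forest contains $K'$. If this still holds just before $S$ is deleted, then at most one edge of $K'$ leaves $S$. As $K'$ is fully pruned, no edge does. Every vertex of $K'$ is connected to $X'$, so $K'$ avoids $S$ and the containment persists. Taking $X'=X$ and $X'=X\cup\{v\}$ proves (i).

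**(ii)** *$K(X)$ is obtained from $K(X,v)$ by deleting at most one pendant subtree.*

Continue pruning from $K(X,v)$. The first deleted set contains $v$. Suppose the part deleted so far is a subtree attached at a vertex $u$, and let $S$ be the next deleted set. The set $S$ induces a connected subgraph of $K(X,v)$. If $u\notin S$, then $S$ avoids the deleted subtree and could already have been deleted in forming $K(X,v)$, a contradiction. So $u\in S$, and the deleted part remains one pendant subtree.

**(iii)** *Let $v_1=r,v_2,\dots$ be a preorder of the tree $K(\{r\})$, and let $G_i$ be its subtree on $X_i=\{v_1,\dots,v_i\}$. Then $c(G_i)\le Y(X_i)+t_0$.*

Let $S$ be a dead set left by exactly one edge of $G_i$, which must be the edge above its top vertex $u$. Since $S$ was not deleted, $u$ has a descendant outside $S$, and this descendant comes after $v_i$. So $v_i$ lies in the subtree of $u$. The path from $u$ to $v_i$ belongs to $G_i$ and cannot leave $S$, so $v_i\in S$. Thus every dead leaf contains $v_i$, and the degree count above proves (iii).

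### A.4. Choosing the Multiplier

Let $b^>(X)$ be the total size of the customers in $X$ with $g_v>\nu b_v$. Define $b^\ge(X)$ in the same way with $g_v\ge\nu b_v$, except that $b^\ge(X)=\infty$ when $\nu=0$. We find one value of $\nu$ and two runs whose trees $K_1$ and $K_2$, both of the form $K(\{r\})$, satisfy
$$b^>(K_1)\le\Gamma\le b^\ge(K_2). \tag{A.4}$$

Every run satisfies at least one of these two inequalities. The right one holds at $\nu=0$, and the left one holds at $\nu=\max_vg_v/b_v$. We bisect, first over the breakpoints $g_v/b_v$ and then within an interval on which $\pi$ is affine. We keep a run satisfying the right inequality at the lower end and a run satisfying the left inequality at the upper end.

For a fixed sequence of merges and deaths, feasibility of a run is a system of linear constraints in $\nu$ and the lengths of the growth periods. So the values of $\nu$ for which the sequence is feasible and satisfies its inequality form a closed interval with endpoints of polynomial bit length. After polynomially many bisections, the intervals of the two kept sequences must intersect. Linear programming then finds a common $\nu$, and at this value the two runs share the same $\mu$.

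### A.5. Interpolation

We construct a tree $T^\circ\supseteq N$ and a vector $\theta$ on its customers with $b\cdot\theta\le\Gamma$ and
$$2w(T^\circ)-f(T^\circ)-g\cdot\theta\le Y(W)-\pi(W)-\nu\Gamma+16\delta L. \tag{A.5}$$

Suppose first that $b^>(K_2)\le\Gamma$, and take $T^\circ=K_2$. Set $\theta_v=1$ where $g_v>\nu b_v$ and $\theta_v=0$ where $g_v<\nu b_v$. By (A.4), the remaining entries can be chosen so that $b\cdot\theta\le\Gamma$ and $\nu(\Gamma-b\cdot\theta)=0$. Then $f(T^\circ)+g\cdot\theta=\pi(T^\circ)+\nu\Gamma$, and (A.3) gives (A.5).

Now suppose that $b^>(K_2)>\Gamma$. Take $G_i$ and $X_i$ from property (iii) for the second run, and let $T_i=G_i\cup K(X_i)$, where the pruned forests come from the first run. Then $T_1=K_1$, and the last $T_i$ contains $K_2$. So some $i$ satisfies $b^>(T_i)\le\Gamma<b^>(T_{i+1})$.

Let $T=T_i$ and $T'=G_i\cup K(X_i,v_{i+1})$. By (i), $b^>(T')>\Gamma$. By (ii), $T'$ is $T$ with one pendant subtree added. By (iii) and (A.3), both $S=T$ and $S=T'$ satisfy
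$$c(S)-\pi(S)\le Y(W)-\pi(W)+2t_0. \tag{A.6}$$

Let $\sigma=\varepsilon/\delta\le\delta L$. We partition the vertices of the pendant subtree into groups $W_j$, where the *length* $l_j$ of a group is the total $w$-length of the parent edges of its vertices. We work upwards from the leaves. At a vertex $u$, merge the open groups of its children one at a time, closing a group whenever its length reaches $\sigma$. Then add $u$ to the remaining, possibly empty, group, and close that group if its length is now at least $\sigma$. All groups but at most one have $l_j\ge\sigma$, and each group is connected by a tree of $w$-length at most $\min\{l_j,2\sigma\}$.

Choose an optimal vertex of the LP
$$\min\ \sum_j\chi_j\big(2(1+\delta)l_j-\pi(W_j)\big)\quad\text{subject to}\quad b^>(T)+\sum_j\chi_jb^>(W_j)=\Gamma,\quad0\le\chi_j\le1.$$
At most one $\chi_j$ is fractional. Some constant vector is feasible, so a convex combination of the two cases of (A.6) gives
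$$c(T)-\pi(T)+\sum_j\chi_j\big(2(1+\delta)l_j-\pi(W_j)\big)\le Y(W)-\pi(W)+2t_0. \tag{A.7}$$

For each $j$ with $\chi_j>0$, add to $T$ the tree connecting $W_j$ and an edge of length at most $\varepsilon$ from it to $N$. Let $T^\circ$ be a spanning tree of the result. A group with $\chi_j=1$ and $l_j\ge\sigma$ adds length at most $(1+\delta)l_j$. Allowing for the short group and the fractional group,
$$2w(T^\circ)\le c(T)+\sum_j2(1+\delta)\chi_jl_j+4\sigma+4\varepsilon.$$

For customers with $g_v>\nu b_v$, set $\theta_v=1$ on $T$ and $\theta_v=\chi_j$ on $W_j$. Set all other entries to zero. Then $b\cdot\theta=\Gamma$ and
$$f(T^\circ)+g\cdot\theta\ge\pi(T)+\sum_j\chi_j\pi(W_j)+\nu\Gamma.$$
Since $2t_0+4\sigma+4\varepsilon\le16\delta L$, these two bounds and (A.7) prove (A.5).

Finally, double the edges of $T^\circ$ that are not on its $r$–$v^*$ path, and shortcut. This gives a path $P$ from $r$ through all vertices of $T^\circ$ with $w(P)\le2w(T^\circ)-w(r,v^*)$. By (A.5), (A.2) and (A.1),
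$$w(P)-f(P)-g\cdot\theta\le(2+18\delta)L-w(r,v^*)-f(P^*)-g\cdot\theta^*=\widehat w(P^*)-f(P^*)-g\cdot\theta^*.$$
This proves Lemma 5. ∎
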